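# A Short Proof of the Multicast Upper Bound on the Mismatch Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Somekh-Baruch bounded the mismatch capacity of a discrete memoryless channel with a type-dependent decoding metric by a max-min mutual information over auxiliary broadcast channels. We give a short, self-contained proof of this theorem, including its exponential strong converse. The proof consists of one injection, one power-series estimate, and one application of Hölder's inequality. It gives an explicit bound on the probability of correct decoding of an arbitrary codebook, from which all parts of the theorem follow. It also extends the strong converse to the tighter of the theorem's two bounds.

## I. Introduction

In mismatched decoding, the receiver must output the codeword that maximizes a prescribed metric $q$, and the designer chooses only the codebook. The largest rate of reliable communication over a discrete memoryless channel (DMC) $W$ under this restriction is the mismatch capacity $C_q(W)$. No single-letter formula for it is known in general. Achievable rates were obtained by Csiszár and Körner [1], Hui [2], and Lapidoth [3], among others; see also [4] and the survey [5].

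Single-letter converses came much later. Asadi Kangarshahi and Guillén i Fàbregas [6] proved one for additive metrics, using a graph that relates decoding errors over $W$ to "type conflicts" over an auxiliary channel. Somekh-Baruch [7] replaced the graph by a broadcast channel with an auxiliary output $Z$. Her main result [7, Theorem 2] holds for all type-dependent metrics and has three parts:

- a bound in terms of an auxiliary metric $\rho$;
- a tighter bound, in which a genie reveals a joint type to the $Z$-receiver;
- an exponential strong converse for the first bound.

Still tighter bounds were later derived by more involved arguments [8], [9]. The conclusion stated there is that the error probability is bounded away from zero, which is weaker than a strong converse. We know of no later simplification of the proof of [7, Theorem 2].

That proof treats the three parts separately. For the two capacity bounds, it passes to the maximal error probability, extracts a constant composition sub-codebook, and applies Fano's inequality. The genie-aided bound also needs estimates of type-class sizes, the law of large numbers, and continuity of mutual information. The strong converse is proved in an appendix, from the Dueck–Körner bound [10], Pinsker's inequality, and a modulus of continuity for entropy.

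In this paper, we obtain all three parts from one inequality, whose proof uses none of these tools. We let each codeword use the auxiliary channel that suits its own composition, and we use the genie only for counting. On the event of correct decoding, the auxiliary output and its joint type with the codeword determine the message. This bounds the inverse moment of a likelihood ratio on that event. A positive moment of the same ratio factors over the letters, and Hölder's inequality combines the two.

The ingredients have earlier sources. The broadcast coupling, and the observation that a type conflict at $Z$ forces an error at $Y$, are from [7], which follows [6]. Proving strong converses through such moments goes back to Arimoto [11], and we use the change-of-measure form of Polyanskiy and Verdú [12]. Summing reference distributions over compositions appears in Hayashi [13], and our quadratic moment estimate is a variant of one in [14]. Our contribution is their combination into a single direct argument.

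Sections II and III fix the notation and the problem. Section IV contains the results and their complete proofs, and Section V concludes.

## II. Notation

The alphabets $\mathcal X,\mathcal Y,\mathcal Z$ are finite, logarithms are natural, and boldface letters denote sequences of length $n$. We write $\hat P_{\boldsymbol x}$ for the type (composition) of $\boldsymbol x$, and $\hat P_{\boldsymbol x\boldsymbol z}$ for a joint type. The set of distributions on $\mathcal X$ is $\mathcal P(\mathcal X)$, and the subset of types of length $n$ is $\mathcal P_n(\mathcal X)$. The only estimate on types that we need is
$$
|\mathcal P_n(\mathcal X\times\mathcal Z)|\le L_n\triangleq (n+1)^{|\mathcal X||\mathcal Z|},
$$
which holds because each pair of letters occurs between $0$ and $n$ times.

Subscripts on a joint distribution denote marginals, and a superscript $n$ denotes the memoryless extension. The joint distribution of an input law $P$ and a channel $K$ is $P\times K$. The relation $U\ll U'$ means that $U$ vanishes wherever $U'$ does.

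## III. Problem Setup

A message $M$, uniform on $\{1,\dots,M_n\}$, is sent over a DMC $W$ from $\mathcal X$ to $\mathcal Y$ using a codebook $\mathcal C_n=(\boldsymbol x_1,\dots,\boldsymbol x_{M_n})$. A type-dependent metric is any function $q:\mathcal P(\mathcal X\times\mathcal Y)\to\mathbb R$. The decoder outputs $\hat M_q(\boldsymbol y)=m$ if
$$
q(\hat P_{\boldsymbol x_m\boldsymbol y})>q(\hat P_{\boldsymbol x_j\boldsymbol y})\quad\text{for all } j\ne m. \tag{1}
$$
As in [7], a tie for the maximum is an error. The average probability of correct decoding is $P_c(\mathcal C_n)=\Pr(\hat M_q(\boldsymbol Y)=M)$.

A rate $R$ is achievable if, for every $\epsilon>0$, some sequence of codebooks has $M_n>e^{n(R-\epsilon)}$ and $P_c(\mathcal C_n)\to1$. The supremum of achievable rates is $C_q(W)$.

## IV. Main Results

### A. The Sets of Broadcast Channels

We recall the definitions of [7]. Fix $P\in\mathcal P(\mathcal X)$ and a broadcast channel $K$ from $\mathcal X$ to $\mathcal Y\times\mathcal Z$. Consider all distributions $U=U_{XYZ\tilde X}$ such that
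$$
U_{XYZ}\ll P\times K,\qquad U_X=U_{\tilde X}=P. \tag{2}
$$
The channel $K$ belongs to $\Gamma^*(q,P)$ if every such $U$ satisfies
$$
U_{XZ}=U_{\tilde XZ}\ \Longrightarrow\ q(U_{XY})\le q(U_{\tilde XY}). \tag{3}
$$
For a type-dependent metric $\rho$ on $\mathcal X\times\mathcal Z$, the set $\Gamma(q,\rho,P)$ is defined in the same way, with the premise of (3) replaced by $\rho(U_{XZ})\le\rho(U_{\tilde XZ})$.

With $I(X;Z)$ computed under $P\times K$, let
$$
\begin{aligned}
\overline C^{\,*}&=\max_P\ \min_{K\in\Gamma^*(q,P),\ K_{Y|X}=W} I(X;Z),\\
\overline C^{\,\mathrm{opt}}&=\max_P\ \min_{(\rho,K):\ K\in\Gamma(q,\rho,P),\ K_{Y|X}=W} I(X;Z),\\
\overline C^{\,\rho}&=\max_P\ \min_{K\in\Gamma(q,\rho,P),\ K_{Y|X}=W} I(X;Z).
\end{aligned}
$$
The maxima are understood as suprema, and a minimum over an empty set is $+\infty$. The other minima are attained. Indeed, membership depends only on the support of $K$ and persists when the support shrinks, so each feasible set is a finite union of compact sets.

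Equal distributions have equal $\rho$-values, so $\Gamma(q,\rho,P)\subseteq\Gamma^*(q,P)$ for every $\rho$. Hence
$$
\overline C^{\,*}\le\overline C^{\,\mathrm{opt}}\le\overline C^{\,\rho}. \tag{4}
$$

### B. A Bound for Every Codebook

**Theorem 1.** *Let $\mathcal C_n$ be any codebook for which $\delta\triangleq\frac1n\log\frac{M_n}{L_n}-\overline C^{\,*}$ is positive. Then*
$$
P_c(\mathcal C_n)\le\exp\left(-\frac{n\delta^2}{4|\mathcal X|+2\delta}\right). \tag{5}
$$

*Proof.* Since $\delta>0$, the quantity $\overline C^{\,*}$ is finite. For each $P\in\mathcal P_n(\mathcal X)$, fix a channel $K_P$ attaining the minimum in its definition. Let $V_P$ be the marginal channel of $K_P$ from $X$ to $Z$, and let $Q_P(z)=\sum_xP(x)V_P(z|x)$.

Write $P_m=\hat P_{\boldsymbol x_m}$. Given $M=m$, generate $(\boldsymbol Y,\boldsymbol Z)$ by sending $\boldsymbol x_m$ over $K_{P_m}^n$. Every $K_P$ has $Y$-marginal $W$, so $(M,\boldsymbol Y)$ has its original distribution. Define
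$$
\Lambda=\frac{V_{P_M}^n(\boldsymbol Z|\boldsymbol x_M)}{Q_{P_M}^n(\boldsymbol Z)},
$$
which is almost surely positive and finite.

Let $\mathcal S$ be the set of pairs $(m,\boldsymbol z)$ for which some $\boldsymbol y$ satisfies $K_{P_m}^n(\boldsymbol y,\boldsymbol z|\boldsymbol x_m)>0$ and $\hat M_q(\boldsymbol y)=m$. Let $J$ be the indicator of $(M,\boldsymbol Z)\in\mathcal S$. Then $P_c(\mathcal C_n)\le\mathbb E J$.

**Step 1: The injection.** The map $(m,\boldsymbol z)\mapsto(\hat P_{\boldsymbol x_m\boldsymbol z},\boldsymbol z)$ is injective on $\mathcal S$. To see this, take $(m,\boldsymbol z)\in\mathcal S$ with a corresponding $\boldsymbol y$, and suppose that $\hat P_{\boldsymbol x_j\boldsymbol z}=\hat P_{\boldsymbol x_m\boldsymbol z}$. The joint type $U$ of $(\boldsymbol x_m,\boldsymbol y,\boldsymbol z,\boldsymbol x_j)$ satisfies (2) for $P_m$ and $K_{P_m}$, and it satisfies the premise of (3). Thus $q(\hat P_{\boldsymbol x_m\boldsymbol y})\le q(\hat P_{\boldsymbol x_j\boldsymbol y})$, and (1) forces $j=m$.

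Since $P_m$ is the $X$-marginal of $\hat P_{\boldsymbol x_m\boldsymbol z}$, it follows that
$$
\mathbb E\frac J\Lambda
=\frac1{M_n}\sum_{(m,\boldsymbol z)\in\mathcal S}Q_{P_m}^n(\boldsymbol z)
\le\frac1{M_n}\sum_{T\in\mathcal P_n(\mathcal X\times\mathcal Z)}\ \sum_{\boldsymbol z}Q_{T_X}^n(\boldsymbol z)
\le\frac{L_n}{M_n}=e^{-n(\overline C^{\,*}+\delta)}. \tag{6}
$$

**Step 2: The moment.** Fix $s\in(0,1)$ and a message $m$, and put $P=P_m$. For a single pair $(X,Z)\sim P\times V_P$, let $r=V_P(Z|X)/Q_P(Z)$. Then
$$
\mathbb E\log r=I(X;Z)\le\overline C^{\,*},\qquad
\mathbb E\,r\le\mathbb E\frac1{P(X)}\le|\mathcal X|,\qquad
\mathbb E\frac1r\le\sum_{x,z}P(x)Q_P(z)=1 .
$$
Expanding $e^{s\log r}$ in its power series and using $s^k\le s^2$ for $k\ge2$, we get
$$
r^s\le1+s\log r+s^2\big(e^{|\log r|}-1\big)\le 1+s\log r+s^2\Big(r+\frac1r-1\Big).
$$
Therefore $\mathbb E\,r^s\le1+s\overline C^{\,*}+s^2|\mathcal X|$. Given $M=m$, the letters of $\boldsymbol Z$ are independent, and each $x$ occurs $nP(x)$ times in $\boldsymbol x_m$. By the inequality of arithmetic and geometric means,
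$$
\mathbb E[\Lambda^s\mid M=m]=\prod_{x:\,P(x)>0}\mathbb E[r^s\mid X=x]^{\,nP(x)}\le(\mathbb E\,r^s)^n\le e^{n(s\overline C^{\,*}+s^2|\mathcal X|)}. \tag{7}
$$
The last expression does not depend on $m$, so it also bounds $\mathbb E\Lambda^s$.

**Step 3: Hölder's inequality.** We have $J=(J/\Lambda)^{\frac s{1+s}}(\Lambda^s)^{\frac1{1+s}}$. By Hölder's inequality, (6), and (7),
$$
P_c(\mathcal C_n)\le\mathbb EJ\le\Big(\mathbb E\frac J\Lambda\Big)^{\frac s{1+s}}\big(\mathbb E\Lambda^s\big)^{\frac1{1+s}}\le\exp\left(-n\,\frac{s(\delta-s|\mathcal X|)}{1+s}\right).
$$
Choosing $s=\delta/(2|\mathcal X|+\delta)$ gives (5). ∎

### C. The Capacity Bounds and the Strong Converse

The next statement is [7, Theorem 2], with an explicit exponent, and with the strong converse starting at $\overline C^{\,*}$ rather than $\overline C^{\,\mathrm{opt}}$.

**Theorem 2.** *For every DMC $W$, finite alphabet $\mathcal Z$, and type-dependent metrics $q$ and $\rho$,*
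$$
C_q(W)\le\overline C^{\,*}\le\overline C^{\,\rho}. \tag{8}
$$
*Moreover, if $\epsilon>0$ and a sequence of codebooks satisfies $\liminf_n\frac1n\log M_n\ge\overline C^{\,*}+\epsilon$, then*
$$
\liminf_{n\to\infty}-\frac1n\log P_c(\mathcal C_n)\ge\frac{\epsilon^2}{4|\mathcal X|+2\epsilon}>0. \tag{9}
$$
*In particular, (9) holds at every rate above $\overline C^{\,\mathrm{opt}}+\epsilon$.*

*Proof.* We may assume that $\overline C^{\,*}<\infty$. Since $\frac1n\log L_n\to0$, the values of $\delta$ along the sequence have limit inferior at least $\epsilon$. The function $\delta^2/(4|\mathcal X|+2\delta)$ is continuous and increasing for $\delta>0$, so (5) gives (9). Hence no rate above $\overline C^{\,*}$ is achievable. The remaining assertions follow from (4). ∎

**Remarks.** Neither remark is needed for the proofs above.

1. *The rule for ties is immaterial.* Suppose that the decoder outputs $m$ with probability $\phi(m|\boldsymbol y)$, where $q(\hat P_{\boldsymbol x_j\boldsymbol y})\ge q(\hat P_{\boldsymbol x_m\boldsymbol y})$ implies $\phi(j|\boldsymbol y)\ge\phi(m|\boldsymbol y)$. This covers uniform tie-breaking and the stochastic decoder studied in [15].

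   Let $N(m,\boldsymbol z)$ count the indices $j$ with $\hat P_{\boldsymbol x_j\boldsymbol z}=\hat P_{\boldsymbol x_m\boldsymbol z}$, and redefine $J=1/N(M,\boldsymbol Z)$. The argument of Step 1 gives $\phi(M|\boldsymbol Y)\le J$ almost surely. The bound on $\mathbb E(J/\Lambda)$ in (6) still holds, because each pair $(T,\boldsymbol z)$ receives total weight at most one. Since $J\le J^{s/(1+s)}$, Step 3 also applies. Thus (5) holds for all such decoders.

2. *The theorem also covers optimization over $\mathcal Z$.* Given $K\in\Gamma^*(q,P)$, replace $Z$ by $f(Z)$, where $f(z)=\{(x,y):K(y,z|x)>0\}$, and call the new channel $K'$. For each set $A$ in the range of $f$, choose $g(A)\in f^{-1}(A)$. Then $K'(y,A|x)>0$ if and only if $K(y,g(A)|x)>0$.

   Hence $g$ would carry a violation of (2)–(3) for $K'$ to a violation for $K$, so $K'\in\Gamma^*(q,P)$. Also, $I(X;f(Z))\le I(X;Z)$. A single alphabet of size $2^{|\mathcal X||\mathcal Y|}$ is therefore optimal for every $P$.

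### D. An Example

Consider the pentagon example of [7]. The channel is noiseless on the integers modulo $5$, and $q(U_{XY})$ is the probability under $U$ that $Y-X\in\{0,\pm1\}$. Let $Z=X+B$, where $B$ is an independent fair bit.

Under (2) and the premise of (3), both $Z-Y$ and $Z-\tilde X$ lie in $\{0,1\}$ almost surely. Hence $q(U_{\tilde XY})=1$ and (3) holds, for every $P$. This gives $\overline C^{\,*}\le\log(5/2)$. Theorem 1 now shows that for any $\delta>0$, a codebook with at least $(n+1)^{25}(5/2)^ne^{n\delta}$ codewords satisfies
$$
P_c(\mathcal C_n)\le e^{-n\delta^2/(20+2\delta)}.
$$

## V. Conclusion

We derived both bounds of [7, Theorem 2] and its strong converse from one finite block-length inequality. The metric enters only through the injection of Step 1, at a cost of one factor equal to the number of joint types. The rest is a moment calculation of the kind used for the strong converse of an ordinary DMC. We have not addressed whether a similar argument gives a strong converse for the tighter bounds of [8], [9].
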